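# Ribbon representations and a quantum circuit which diagonalizes the Haldane–Shastry spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum circuit which diagonalizes the Haldane–Shastry chain of $L$ spins is constructed. Up to logarithmic factors it has $L^3$ gates and depth $L^2$. It uses neither measurements nor post-selection, and it applies to $su(m|n)$ spins for all $m$ and $n$. A circuit of the same size diagonalizes the Polychronakos–Frahm chain. As a consequence a complete set of eigenstates, the Gibbs states at all temperatures, and the fully Gutzwiller-projected Fermi sea at any density are prepared in quantum polynomial time.

## 1. Introduction

In 1988 Haldane [H] and Shastry [S] found that a ring of spins with inverse-square exchange has a Gutzwiller-projected Fermi sea as its ground state. The highly degenerate spectrum of this chain was later explained by a Yangian symmetry [HHTBP], [BGHP]. Its supersymmetric version contains the $t$–$J$ model of Kuramoto and Yokoyama [KY], and its rational version is the chain of Polychronakos [P] and Frahm [F]. The construction of complete sets of eigenvectors is still being developed, see [JLM].

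An exact solution does not by itself provide an efficient way to produce the eigenvectors. Verstraete, Cirac and Latorre [VCL] gave a quantum circuit of polynomial size which diagonalizes a chain equivalent to free fermions. Since then such circuits have been sought for interacting integrable chains. The general circuits for Bethe vectors [VBMBE], [SGGSL], [RN] have a cost which grows exponentially with the number of magnons. Polynomial circuits are known for eigenstates of the folded XXZ model [RSPL]. An adiabatic method was proposed in [LPSC], where its efficiency for interacting models is supported by numerical evidence. The Haldane–Shastry ground state can be obtained by preparing a Fermi sea and post-selecting the projection, but the success probability of this kind of procedure decays exponentially with the size of the system [MF]. As far as we know, no circuit of proven polynomial size was available even for this one state.

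In this article we solve the diagonalization problem for the Haldane–Shastry and the Polychronakos–Frahm chains. For spins with $N=m+n$ states we construct an orthonormal eigenbasis $\{\Psi_a\}$ labelled by the words $a\in\{1,\dots,N\}^L$. We then show (Theorem 6.5) that the unitary operator $|a\rangle\mapsto\Psi_a$ is implemented with error $\varepsilon$ by a circuit of
$$L^3\cdot\mathrm{poly}(\log L,\ \log N,\ \log\varepsilon^{-1})$$
gates. The bound holds for any number of magnons.

First, we replace the spin chain by the regular representation of the symmetric group $S_L$. This representation has a second realization as the sum of all ribbon representations, each in Young's orthogonal form. There the Hamiltonian is diagonal. Moreover, the coordinates of the Haldane–Shastry particles become short products of two-dimensional reflections and a cyclic shift.

Next, we pass from one realization to the other. The coordinates are read by phase estimation. Their joint eigenvectors form a single orbit of $S_L$, so the group action erases the input after the reading. No formula for the coefficients of an eigenvector is needed.

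Several ingredients are known. The energies are those of [HHTBP], [BBH]. The use of Dunkl operators for these chains goes back to [P], [BGHP]. Orthogonal eigenbases obtained from them, and labellings by words and ribbons, appear for related models in [TU], [U], [KKN]. Young's form combined with a cyclic operator is a standard device for double affine Hecke algebras [KS], [SV], and circuits for Young's form were given by Jordan [J]. What is new is the efficient passage between the two realizations, and the resulting circuits.

## 2. The spin chains

### 2.1. Notations

Let $L\ge2$ and $N=m+n$. The letters $1,\dots,m$ are *bosonic* and the letters $m+1,\dots,N$ are *fermionic*. Set $\eta(b)=1$ for a bosonic letter $b$, and $\eta(b)=-1$ for a fermionic one.

Let $V=\mathbf C^N$. The vectors $|a\rangle$, where $a=(a_1,\dots,a_L)$ is a word, form an orthonormal basis of $V^{\otimes L}$. The transposition $s_i=(i,i+1)$ acts by exchanging $a_i$ and $a_{i+1}$, with the sign $-1$ if both letters are fermionic. This defines a unitary representation $w\mapsto P_w$ of $S_L$.

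We write a permutation $p$ as the sequence $(p_1,\dots,p_L)$ of its values. The identity permutation is denoted by $o$. We set $\gamma=s_1s_2\cdots s_{L-1}$, so that $\gamma(i)\equiv i+1\bmod L$.

### 2.2. The Hamiltonians

Both Hamiltonians have the form
$$H=\sum_{i<j}h(\xi_i,\xi_j)\,(1-P_{(ij)}).\tag{2.1}$$
With each of them we associate a function $\mathcal E(r)$.

For the *Haldane–Shastry chain*,
$$\xi_j=e^{\pi\mathrm i(2j-L-1)/L},\qquad h(x,x')=-\frac{2xx'}{(x-x')^2},\qquad \mathcal E(r)=r(L-r).$$
Thus $h(\xi_i,\xi_j)=\frac12\sin^{-2}\bigl(\pi(i-j)/L\bigr)$.

For the *Polychronakos–Frahm chain*, $\xi_1<\dots<\xi_L$ are the zeros of the Hermite polynomial of degree $L$, and
$$h(x,x')=(x-x')^{-2},\qquad\mathcal E(r)=L-r.$$

The overall sign of $H$ is immaterial for diagonalization.

### 2.3. Reduction to the regular representation

Let $\mathcal X$ be the space with orthonormal basis $\{f_p\mid p\in S_L\}$. Define
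$$K_wf_p=f_{pw^{-1}},\qquad z_jf_p=\xi_{p_j}f_p,\qquad\Omega=\frac1{\sqrt{L!}}\sum_pf_p,$$
$$\hat H=\sum_{i<j}h(z_i,z_j)\,(1-K_{(ij)}).$$
Since $p\cdot(ij)=(p_i\,p_j)\cdot p$, we have
$$\hat Hf_p=\sum_{i<j}h(\xi_i,\xi_j)\,(f_p-f_{(ij)p}).\tag{2.2}$$
The operator $\hat H$ commutes with all $K_w$, annihilates $\Omega$, and satisfies
$$[\hat H,z_1]=\sum_{j>1}h(z_1,z_j)(z_1-z_j)K_{(1j)}.\tag{2.3}$$

Let $\alpha$ be a non-decreasing word and $S_\alpha\subset S_L$ its stabilizer. Let $V_\alpha\subset V^{\otimes L}$ be the span of the rearrangements of $\alpha$. For such a rearrangement $a$ the set
$$C(a)=\{p\in S_L\mid a_{p_i}=\alpha_i\ \text{ for all } i\}$$
is a left coset of $S_\alpha$. For $p\in C(a)$ we have $P_p|\alpha\rangle=\kappa_\alpha(p)|a\rangle$, where
$$\kappa_\alpha(p)=(-1)^{\#\{i<j\ \mid\ \alpha_i,\alpha_j\text{ fermionic},\ p_i>p_j\}}.$$
In particular $\kappa_\alpha(pu)=\kappa_\alpha(p)\kappa_\alpha(u)$ for $u\in S_\alpha$. Therefore
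$$I_\alpha|a\rangle=|S_\alpha|^{-1/2}\sum_{p\in C(a)}\kappa_\alpha(p)f_p\tag{2.4}$$
defines an isometry of $V_\alpha$ onto
$$\mathcal X^\alpha=\{f\in\mathcal X\mid K_uf=\kappa_\alpha(u)f\ \text{ for all }u\in S_\alpha\}.$$
Equivalently, $I_\alpha\psi=|S_\alpha|^{-1/2}\sum_p\langle\alpha|P_p^{-1}\psi\rangle f_p$. Hence $I_\alpha$ turns $P_w$ into the operator $f_p\mapsto f_{wp}$, and (2.2) gives
$$I_\alpha H=\hat HI_\alpha.\tag{2.5}$$

## 3. The sum of the ribbon representations

### 3.1. Young's orthogonal form

Let $\mathcal Y$ be a second space with orthonormal basis $\{e_c\mid c\in S_L\}$. Define
$$y_ie_c=c_ie_c,\qquad Re_c=e_{(c_L,c_1,\dots,c_{L-1})},$$
$$S_ie_c=d^{-1}e_c+\sqrt{1-d^{-2}}\;e_{cs_i},\qquad\text{where } d=c_{i+1}-c_i.\tag{3.1}$$
These formulas give
$$y_{i+1}S_i=S_iy_i+1,\qquad Ry_i=y_{i+1}R\qquad(1\le i<L).\tag{3.2}$$
Let $D(c)$ be the set of all $r\in\{1,\dots,L-1\}$ such that $r+1$ precedes $r$ in the sequence $c$. The operators $S_i$ preserve $D(c)$, because the second term of (3.1) vanishes when $d=\pm1$.

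Fix a set $D$. Form a ribbon from squares with contents $1,\dots,L$, placing the square $r+1$ above the square $r$ if $r\in D$, and to its right otherwise. The sequences $c$ with $D(c)=D$ are the content vectors of the standard tableaux of this ribbon, and (3.1) is Young's orthogonal form for this skew shape (see [OV], [R]). Hence $s_i\mapsto S_i$ extends to a unitary representation $\rho$ of $S_L$ on $\mathcal Y$.

**Lemma 3.1.** *The $S_L$-invariant vectors of $\mathcal Y$ are the multiples of $e_o$.*

*Proof.* The vector $e_o$ is invariant. Let $\sum v_ce_c$ be invariant. Suppose that $v_c\ne0$ and $c_i>c_{i+1}$. By (3.1),
$$(1-d^{-1})\,v_c=\sqrt{1-d^{-2}}\;v_{cs_i},$$
and the left-hand side is non-zero. Thus $d\neq-1$ and $v_{cs_i}\ne0$. Repeating this step we sort $c$ without changing $D(c)$. Hence $D(c)$ is empty and $c=o$. ∎

Define two diagonal operators on $\mathcal Y$ by
$$\deg\,e_c=\sum_{r\in D(c)}(L-r)\,e_c,\qquad E\,e_c=\sum_{r\in D(c)}\mathcal E(r)\,e_c.$$
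They commute with $S_L$. Let $v=c_L$. When $v$ is moved to the front of $c$, the set $D(c)$ loses the element $v$ (if $v<L$) and gains the element $v-1$ (if $v>1$). Therefore
$$R\text{ changes the degree of }e_c\text{ by }1\text{ if }c_L>1,\text{ and by }1-L\text{ if }c_L=1.\tag{3.3}$$
For the Haldane–Shastry chain $\mathcal E(0)=\mathcal E(L)=0$ and $\mathcal E(v-1)-\mathcal E(v)=2v-L-1$. In this case we obtain
$$[E,R]=(2y_1-L-1)R.\tag{3.4}$$

### 3.2. Commuting operators

For a function $b$ on $\{1,\dots,L\}$ set
$$B=b(y_1)R,\qquad B_1=B\rho(\gamma)^{-1},\qquad B_j=\rho((1j))\,B_1\,\rho((1j))\quad(j>1).$$

**Lemma 3.2.** *The operators $B_1,\dots,B_L$ commute. Moreover $\rho(w)B_j\rho(w)^{-1}=B_{w(j)}$, and*
$$[y_1,B_j]=-B_1\rho((1j))\qquad(j>1).\tag{3.5}$$

*Proof.* We have $BS_i=S_{i+1}B$ for $i\le L-2$. Since $B^2=b(y_1)b(y_2)R^2$, we also have $B^2S_{L-1}=S_1B^2$. The same relations hold with $\rho(\gamma)$ in place of $B$.

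The first relation shows that $B_1$ commutes with $S_2,\dots,S_{L-1}$. This gives the formula for $\rho(w)B_j\rho(w)^{-1}$. In particular $B_2=\rho(\gamma)B_1\rho(\gamma)^{-1}$, and so $B_1B_2=B^2\rho(\gamma)^{-2}$. By the second relation this product commutes with $S_1$. Hence $B_1B_2=B_2B_1$, and by conjugation all the $B_j$ commute.

Set $y'=S_1y_1S_1=y_2-S_1$. From $y_2B=By_1$ and $y_1\rho(\gamma)^{-1}=\rho(\gamma)^{-1}y'$ we get $y_2B_1=B_1y'$. This means $[y',B_1]=-S_1B_1$. Conjugation by $S_1$ gives (3.5) for $j=2$. Conjugation by permutations fixing $1$ gives the remaining cases. ∎

When $b=1$ we denote $B_j$ by $Z_j$. These operators are unitary, and $R=Z_1\rho(\gamma)$ implies
$$Z_1Z_2\cdots Z_s=R^s\rho(\gamma)^{-s}\qquad(1\le s\le L).\tag{3.6}$$

## 4. Two isomorphisms between $\mathcal Y$ and the regular representation

**Lemma 4.1.** *Let $X_1,\dots,X_L$ be commuting normal operators on $\mathcal Y$ such that $\rho(w)X_j\rho(w)^{-1}=X_{w(j)}$. Suppose that $e_o$ has a non-zero component in a joint eigenspace whose eigenvalues $x_1,\dots,x_L$ are distinct. Then $\mathcal Y$ has an orthonormal basis $\{g_p\mid p\in S_L\}$ such that*
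$$X_jg_p=x_{p_j}g_p,\qquad\rho(w)g_p=g_{pw^{-1}},\qquad e_o=\frac1{\sqrt{L!}}\sum_pg_p.\tag{4.1}$$

*Proof.* Let $g$ be the given component. Since $e_o$ is invariant, $\rho(p)^{-1}g$ is its component with eigenvalues $(x_{p_1},\dots,x_{p_L})$. These $L!$ vectors are orthogonal and have equal norms. As $\dim\mathcal Y=L!$, they form a basis and their sum is $e_o$. Take $g_p=\sqrt{L!}\,\rho(p)^{-1}g$. ∎

In this situation we define the unitary operator
$$\mathcal F:\mathcal Y\to\mathcal X:\ g_p\mapsto f_p.$$
It turns $\rho(w)$ into $K_w$ and $e_o$ into $\Omega$. In the next two proofs we identify the two spaces by $\mathcal F$ and use the following remark.

**Remark.** An operator which commutes with $X_2,\dots,X_L$ is diagonal in the basis $\{g_p\}$. If it also annihilates $e_o$, then it is zero.

### 4.1. The Haldane–Shastry chain

**Proposition 4.2.** *Lemma 4.1 applies to $X_j=Z_j$ with $x_j=\xi_j$, and $\mathcal FE=\hat H\mathcal F$.*

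*Proof.* Let $\sigma_k$ be the $k$th elementary symmetric polynomial in $Z_1,\dots,Z_L$. The vector $\sigma_ke_o$ is invariant. By (3.3) it is a combination of basis vectors whose degree is congruent to $k$ modulo $L$. Lemma 3.1 gives $\sigma_ke_o=0$ for $0<k<L$. By (3.6), $\sigma_L=1$.

Thus the eigenvalues on any non-zero component of $e_o$ are the roots of $x^L+(-1)^L$, that is $\xi_1,\dots,\xi_L$ in some order. Every order occurs because $e_o$ is invariant. This proves the first statement.

Set
$$\Theta=\sum_{j>1}\frac{z_1}{z_1-z_j}K_{(1j)}.$$
Then $[\Theta,z_j]=z_1K_{(1j)}$ for $j>1$. By (3.5), $y_1+\Theta$ commutes with $z_2,\dots,z_L$. Further, $y_1\Omega=\Omega$ and
$$\Theta\,\Omega=\sum_{r=1}^{L-1}\frac1{1-e^{2\pi\mathrm ir/L}}\;\Omega=\frac{L-1}2\,\Omega.$$
By the Remark, $2y_1-L-1=-2\Theta$.

Now (3.4) gives $[E,z_1]=-2\Theta z_1$, while (2.3) gives
$$[\hat H,z_1]=-\sum_{j>1}\frac{2z_1z_j}{z_1-z_j}K_{(1j)}=-2\Theta z_1.$$
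The difference $E-\hat H$ commutes with $z_1$ and with $S_L$, hence with all $z_j$. It annihilates $\Omega$, so it is zero. ∎

### 4.2. The Polychronakos–Frahm chain

Let $A_j$ be the operators $B_j$ for $b(v)=\sqrt{v-1}$. Thus $A_1=\sqrt{y_1-1}\,Z_1$.

**Proposition 4.3.** *Lemma 4.1 applies to $X_j=(A_j+A_j^*)/\sqrt2$ with $x_j=\xi_j$, and $\mathcal FE=\hat H\mathcal F$.*

*Proof.* Change the value $b(1)$ from $0$ to $t\ne0$. The resulting operator $B_1$ is invertible, and $B_1A_1^*=y_1-1$. By Lemma 3.2, for $j>1$,
$$B_1[A_1^*,B_j]=[y_1,B_j]=-B_1\rho((1j)).$$
Cancel $B_1$, let $t\to0$, and conjugate by permutations. We obtain $[A_i^*,A_j]=-\rho((ij))$ for $i\ne j$. Consequently the self-adjoint operators $X_j$ commute, and $T=(A_1-A_1^*)/\sqrt2$ satisfies
$$[T,X_j]=\rho((1j))\qquad(j>1).\tag{4.2}$$

Let $g$ be a component of $e_o$ on which $X_1$ and $X_j$ have equal eigenvalues. Then $g$ is fixed by $\rho((1j))$, and
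$$\|g\|^2=\langle g,[T,X_j]g\rangle=0.$$
By symmetry the same holds for any pair of indices. So Lemma 4.1 applies with some real $x_1<\dots<x_L$.

By (4.2) the operator $T-\sum_{j>1}(X_1-X_j)^{-1}\rho((1j))$ commutes with $X_2,\dots,X_L$. It is therefore diagonal. Its eigenvalues are imaginary, since it is skew-adjoint. On the other hand $A_1^*e_o=0$, so $Te_o=X_1e_o$. Applying the operator to $e_o$ we see that its eigenvalues are the real numbers $x_i-\sum_{j\ne i}(x_i-x_j)^{-1}$. Hence they vanish, and
$$T=\sum_{j>1}(X_1-X_j)^{-1}\rho((1j)),\qquad x_i=\sum_{j\ne i}\frac1{x_i-x_j}.$$

Let $q(x)=\prod_j(x-x_j)$. The polynomial $q''-2xq'+2Lq$ has degree less than $L$ and vanishes at all $x_i$, so it is zero. This is Hermite's equation. Thus $x_j=\xi_j$ and $X_j=z_j$.

For this chain $E=\deg$. By (3.3) the operator $A_1$ raises the degree by one, so $[E,X_1]=T$. By (2.3) also $[\hat H,z_1]=T$. We conclude as in Proposition 4.2. ∎

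## 5. An orthonormal eigenbasis

### 5.1. The basis

Let $a$ be a word and $\alpha$ its non-decreasing rearrangement. Define
$$\phi_a=|S_\alpha|^{-1/2}\sum_{c\in C(a)}\kappa_\alpha(c)\prod_{\substack{i<j\\ \alpha_i=\alpha_j}}\Bigl(1+\frac{\eta(\alpha_j)}{c_j-c_i}\Bigr)^{1/2}e_c\ \in\mathcal Y.\tag{5.1}$$
All the factors under the square roots are non-negative. Set
$$D(a)=\{r\mid a_r>a_{r+1},\ \text{ or }a_r=a_{r+1}\text{ is fermionic}\},\qquad E(a)=\sum_{r\in D(a)}\mathcal E(r).$$

For a finite set $A$ of integers and $\eta=\pm1$ we have
$$\sum_{x\in A}\ \prod_{x'\in A\setminus\{x\}}\Bigl(1+\frac\eta{x-x'}\Bigr)=|A|.\tag{5.2}$$
This is obtained by summing the residues of the function $\prod_{x'\in A}\bigl(1+\eta/(u-x')\bigr)$ of $u$.

**Lemma 5.1.** *Let $a$ run through the rearrangements of $\alpha$.*

(i) *The vectors $\phi_a$ are orthonormal.*

(ii) *$\rho(u)\phi_a=\kappa_\alpha(u)\phi_a$ for $u\in S_\alpha$.*

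(iii) *$E\phi_a=E(a)\phi_a$.*

*Proof.* (i) The cosets $C(a)$ are disjoint. The norm is computed by summing successively over $c_1,c_2,\dots$ with the help of (5.2): by induction the sum over all orderings of a block of $k$ equal letters is $k!$.

(ii) Let $\alpha_i=\alpha_{i+1}$, $\eta=\eta(\alpha_i)$ and $d=c_{i+1}-c_i$. The terms $c$ and $cs_i$ of (5.1) add up to a multiple of
$$\sqrt{1+\eta/d}\;e_c+\eta\sqrt{1-\eta/d}\;e_{cs_i}.$$
By (3.1), $S_i$ multiplies this vector by $\eta$. Such transpositions generate $S_\alpha$.

(iii) Let $e_c$ occur in $\phi_a$. If $a_r\ne a_{r+1}$, then $r+1$ precedes $r$ in $c$ exactly when $a_{r+1}<a_r$. If $a_r=a_{r+1}$, the factor of (5.1) which corresponds to the values $r,r+1$ must be non-zero. This forces $r$ to come first for a bosonic letter, and $r+1$ to come first for a fermionic one. Thus $D(c)=D(a)$. ∎

By (ii) the vector $\mathcal F\phi_a$ lies in $\mathcal X^\alpha$, and we may define
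$$\Psi_a=I_\alpha^{-1}\mathcal F\phi_a\in V_\alpha.\tag{5.3}$$

**Proposition 5.2.** *For either chain the vectors $\Psi_a$ form an orthonormal basis of $V^{\otimes L}$, and $H\Psi_a=E(a)\Psi_a$.*

*Proof.* The vectors with a given $\alpha$ are orthonormal, and their number is $\dim V_\alpha$. The eigenvalue equation follows from (2.5), Lemma 5.1(iii) and Propositions 4.2, 4.3. ∎

**Example 5.3.** Take the Haldane–Shastry chain with $L=4$, $m=2$, $n=0$, and let $a=(2,1,2,1)$. Then
$$\phi_a=\tfrac34e_{2413}+\tfrac{\sqrt3}4e_{2431}+\tfrac{\sqrt3}4e_{4213}+\tfrac14e_{4231}.$$
Here $D(a)=\{1,3\}$ and $E(a)=6$. This is the largest eigenvalue of $H$, so $\Psi_a$ is the antiferromagnetic ground state.

### 5.2. Identification with the Gelfand–Zetlin basis

This subsection is not used in the construction of the circuit. It shows that for $n=0$ the basis (5.3) is canonical.

Identify $V^{\otimes L}$ with the $S_L$-invariants of $\mathcal Y\otimes V^{\otimes L}$ by the map $\psi\mapsto\sum_pg_p\otimes P_p^{-1}\psi$. By (3.2), $\mathcal Y$ is a module of the degenerate affine Hecke algebra. By Drinfeld's theorem [D], [BGHP] the Yangian $Y(\mathfrak{gl}_N)$ acts on these invariants through
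$$\mathsf T(u)=\Bigl(1+\frac{P_{01}}{u+y_1}\Bigr)\cdots\Bigl(1+\frac{P_{0L}}{u+y_L}\Bigr),$$
where $P_{0i}$ exchanges an auxiliary copy of $V$ with the $i$th factor. The Gelfand–Zetlin subalgebra is generated by the coefficients of the quantum minors
$$\mathsf A_k(u)=\sum_{w\in S_k}\mathrm{sign}(w)\,\mathsf T_{1w(1)}(u)\cdots\mathsf T_{kw(k)}(u-k+1),\qquad k=1,\dots,N.$$

**Proposition 5.4.** *For $n=0$ we have*
$$\mathsf A_k(u)\Psi_a=\prod_{r:\ a_r\le k}\frac{u+r+1}{u+r}\;\Psi_a.$$

*Proof.* We use the triangularity of quantum minors, as in [TU], [U]. The operator $\mathsf A_k(u)$ preserves $V_\alpha$. The coefficient of $|\alpha\rangle$ in the invariant which corresponds to $\psi\in V_\alpha$ is a fixed non-zero multiple of $\mathcal F^{-1}I_\alpha\psi$. It is therefore enough to compute the action on this coefficient.

The coproduct formula for minors [M] expresses $\mathsf A_k(u)$ as a sum over sequences $J_0,\dots,J_L$ of $k$-element sets with $J_0=J_L=\{1,\dots,k\}$. In each term the minor with rows $J_{i-1}$ and columns $J_i$ acts on the $i$th factor. Such a term lowers the number of letters $\le k$ in the first $i$ places by $|J_i\setminus J_0|$. Among the rearrangements of $\alpha$ this number is largest for $\alpha$ itself. Hence only the term with all $J_i=J_0$ contributes to the coefficient of $|\alpha\rangle$.

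This term multiplies the coefficient by $\prod_{i:\,\alpha_i\le k}(u+y_i+1)/(u+y_i)$, which acts on $\phi_a$ by the stated scalar. ∎

These eigenvalues determine $a$. Thus $\{\Psi_a\}$ is, up to normalization, the only eigenbasis of the Gelfand–Zetlin subalgebra.

## 6. The circuit

### 6.1. Conventions

A letter is stored in $\lceil\log_2N\rceil$ qubits. A permutation is stored as the list of its values, so that both $\mathcal X$ and $\mathcal Y$ are carried by $L$ registers of $O(\log L)$ qubits. Gates act on any one or two qubits.

A circuit *implements* an isometry $W$ with error $\varepsilon$ if it takes every unit vector $\psi$ of the domain, with ancillas in the state $|0\rangle$, to within $\varepsilon$ of $W\psi$ with the remaining qubits in the state $|0\rangle$. The inverse circuit then implements $W^{-1}$ on the image of $W$. Errors add under composition. Our circuits consist of polynomially many blocks, so it is enough to implement each block with error $\varepsilon/\mathrm{poly}(L)$.

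The symbol $\tilde O$ hides a factor polynomial in $\log L$, $\log N$ and $\log\varepsilon^{-1}$. We use the following standard facts [NC], [GR].

- A classical computation can be carried out reversibly, and its work space cleared, with a constant overhead in size. A rotation by a computed angle costs $\tilde O(1)$ gates.
- An explicitly given unitary matrix of order $k$ costs $\tilde O(k^2)$ gates.
- Given probabilities $\pi_1,\dots,\pi_k$ in work registers, with $O(\log(k/\varepsilon))$ digits each, the state $\sum_x\sqrt{\pi_x}\,|x\rangle$ is prepared with $\tilde O(k)$ gates from the binary tree of their partial sums.

### 6.2. The passage between words and permutations

**Lemma 6.1.** *Each of the isometries*
$$W_1:|a\rangle\mapsto|\alpha\rangle\otimes\phi_a,\qquad W_0:|a\rangle\mapsto|\alpha\rangle\otimes I_\alpha|a\rangle,$$
*where $\alpha$ is the non-decreasing rearrangement of $a$, is implemented in size $\tilde O(L^3)$ and depth $\tilde O(L^2)$. The state $\Omega$ is prepared within the same bounds.*

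*Proof.* We treat $W_t$ for $t=0,1$. Compute $\alpha$ from $a$. Then produce $c_L,c_{L-1},\dots,c_1$ in this order, as follows. At the step $j$ let
$$A=\{r\mid a_r=\alpha_j\}\setminus\{c_{j+1},\dots,c_L\},\qquad\pi_x=\frac1{|A|}\prod_{x'\in A\setminus\{x\}}\Bigl(1+\frac{t\,\eta(\alpha_j)}{x-x'}\Bigr)\quad(x\in A).$$
By (5.2) this is a probability distribution. Compute it, prepare $\sum_x\sqrt{\pi_x}\,|x\rangle$ in the register $c_j$, and clear the work space.

Every partial product is at most $\prod_{k<L}(1+1/k)=L$, so arithmetic with $O(\log(L/\varepsilon))$ digits suffices. There are at most $L$ products, of at most $L$ factors each, and they can be computed in parallel. One step therefore has size $\tilde O(L^2)$ and depth $\tilde O(L)$.

After the last step the amplitude of $c$ is the absolute value of the coefficient in (5.1) if $t=1$, and in (2.4) if $t=0$. Apply the sign $\kappa_\alpha(c)$. Finally erase $a$, which is determined by $a_{c_i}=\alpha_i$. These operations and the initial sorting take $\tilde O(L^2)$ gates.

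The same procedure with $t=0$, a constant word and no sign prepares $\Omega$. ∎

### 6.3. The group action

**Lemma 6.2.** *Each $S_i$, with or without a control qubit, is implemented in size $\tilde O(1)$. The operator $v\otimes|w\rangle\mapsto\rho(w)v\otimes|w\rangle$ is implemented in size $\tilde O(L^2)$ and depth $\tilde O(L)$.*

*Proof.* Record in an ancilla whether $c_i>c_{i+1}$, and if so exchange the two registers. Let $d>0$ be the difference of their values. Apply to the ancilla the reflection
$$\begin{pmatrix}d^{-1}&\sqrt{1-d^{-2}}\\ \sqrt{1-d^{-2}}&-d^{-1}\end{pmatrix}.$$
Repeat the controlled exchange, and clear the ancilla by comparing the registers again. The result is (3.1).

The odd–even transposition network sorts any permutation in $L$ layers of disjoint adjacent comparisons. Running it on $w$ expresses $w$ as a subword of a fixed word in the $s_i$. Use the outcomes of the comparisons as controls for the $S_i$, and then clear them. ∎

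### 6.4. Reading the coordinates

**Lemma 6.3.** *For either chain the isometry $g_p\mapsto g_p\otimes f_p$ is implemented in size $\tilde O(L^3)$. For the Haldane–Shastry chain the depth is $\tilde O(L^2)$.*

*Proof. The Haldane–Shastry chain.* Write $\xi_j=\zeta\omega^j$, where $\omega=e^{2\pi\mathrm i/L}$ and $\zeta=e^{-\pi\mathrm i(L+1)/L}$. Prepare counters $k_1,\dots,k_L$, each in the uniform superposition of $0,\dots,L-1$. Apply $\prod_j(\zeta^{-1}Z_j)^{k_j}$ to $\mathcal Y$. On $g_p$ this is multiplication by $\prod_j\omega^{k_jp_j}$. The inverse Fourier transform of order $L$ therefore leaves exactly $p_j\bmod L$ in the $j$th counter. The Fourier transforms run in parallel, and have total size $\tilde O(L^3)$ and depth $\tilde O(L^2)$.

It remains to apply the product of the $Z_j$. We have
$$\prod_jZ_j^{k_j}=\prod_{r=1}^{L-1}\ \prod_{j:\ k_j\ge r}Z_j.$$
For a given $r$, compute by sorting the number $s$ of indices with $k_j\ge r$, and a permutation $w$ which maps $\{1,\dots,s\}$ onto these indices. By (3.6) the inner product is
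$$\rho(w)\,R^s\,\rho(\gamma^{-s}w^{-1}).$$
The operator $R^s$ is a cyclic shift of the registers. It is performed by controlled shifts by powers of two, in size $\tilde O(L)$. By Lemma 6.2 each value of $r$ requires size $\tilde O(L^2)$ and depth $\tilde O(L)$, including the clearing of $s$ and $w$.

*The Polychronakos–Frahm chain.* Let $G=\exp\bigl(\mathrm i\arccos\sqrt{(y_1-1)/L}\bigr)$ and $M_j=X_j/\sqrt{2L}$. Then
$$M_1=\tfrac14\bigl(GZ_1+G^{-1}Z_1+Z_1^{-1}G+Z_1^{-1}G^{-1}\bigr),\qquad Z_1=RS_{L-1}\cdots S_1,$$
and $M_j$ is conjugate to $M_1$ by $S_{j-1}\cdots S_1$. So $M_j$ is an average of four unitary operators, each of size $\tilde O(L)$. For a self-adjoint operator of this form the truncated Taylor series method [BCCKS] implements $e^{\mathrm iM_j}$ with error $\delta$, using $O(\log\delta^{-1})$ controlled applications of the unitary operators and a polylogarithmic number of other gates.

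The spectrum of $M_j$ lies in $[-1,1]$. The Hermite function of degree $L$ satisfies $\psi''+(2L+1-x^2)\psi=0$. By Sturm's comparison theorem its zeros are at least $\pi/\sqrt{2L+1}$ apart. Hence distinct eigenvalues of $M_j$ are more than $1/L$ apart.

Phase estimation, repeated and followed by taking the median, finds the eigenvalue of $M_j$ within $1/(3L)$ with failure probability at most $\delta$. It uses $O(L\log\delta^{-1})$ controlled applications of $e^{\mathrm iM_j}$ [NC]. Do this coherently for all $j$. On the input $g_p$ the ranks of the $L$ estimates are $p_1,\dots,p_L$, except with probability at most $L\delta$. Copy the ranks into the output register and reverse the estimation.

With exact exponentials this procedure is block diagonal with respect to the $g_p$. Its error on an arbitrary unit vector is therefore at most $2\sqrt{L\delta}$. Take $\delta$ to be a small multiple of $\varepsilon^2/L$. The total size is $\tilde O(L^3)$. ∎

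### 6.5. The diagonalization

**Proposition 6.4.** *The operator $\mathcal F$ is implemented within the bounds of Lemma 6.3.*

*Proof.* Apply Lemma 6.3, and then apply $\rho(p)$ to the first factor, controlled by the second. Since $\rho(p)g_p=g_o$, this gives the isometry
$$Q:\ v\mapsto g_o\otimes\mathcal Fv\qquad(v\in\mathcal Y).$$
The first factor no longer depends on $v$. To clear it, observe that $Qe_o=g_o\otimes\Omega$. Prepare $\Omega$ in a third register, and apply $Q^{-1}$ to the first and the third registers. They are left in the known basis state $e_o\otimes|0\rangle$, which we reset. The second register holds $\mathcal Fv$. ∎

**Theorem 6.5.** *Let $H$ be the Haldane–Shastry or the Polychronakos–Frahm Hamiltonian for $L$ spins of type $su(m|n)$, and let $0<\varepsilon<1/2$. The unitary operator $U:|a\rangle\mapsto\Psi_a$ satisfies*
$$U^{-1}HU\,|a\rangle=E(a)\,|a\rangle$$
*and is implemented with error $\varepsilon$ by a circuit of size $\tilde O(L^3)$. For the Haldane–Shastry chain the depth is $\tilde O(L^2)$. A description of the circuit is computed classically in time polynomial in $L$, $\log N$ and $\log\varepsilon^{-1}$.*

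*Proof.* The equality is Proposition 5.2. By (5.3),
$$W_0\Psi_a=|\alpha\rangle\otimes\mathcal F\phi_a=(1\otimes\mathcal F)\,W_1|a\rangle.$$
Hence $U=W_0^{-1}(1\otimes\mathcal F)W_1$. Apply Lemma 6.1 and Proposition 6.4. All the blocks were described explicitly, which gives the last statement. ∎

## 7. Projected Fermi seas and Gibbs states

### 7.1. The Gutzwiller projection

Take the Haldane–Shastry chain with $m=1$, and regard the letter $1$ as an empty site. Let $\psi^\dagger_{jb}$ create a fermion of colour $b\in\{2,\dots,n+1\}$ at the site $j$. Ordering the creation operators by sites identifies $V^{\otimes L}$ with the part of the Fock space in which no site is occupied more than once. Let $\Pi$ be the projection onto this part. For $nM\le L$ the *projected Fermi sea* is
$$\Gamma_M=\Pi\prod_{b=2}^{n+1}\ \prod_{k=0}^{M-1}\Bigl(\sum_{j=1}^L\xi_j^k\,\psi^\dagger_{jb}\Bigr)|0\rangle.$$
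Any other interval of $M$ consecutive momenta is obtained by applying a phase at each site. For $n=2$ and a centred interval these are the wave functions of [H], [S] at half filling, and those of [KY] in the presence of holes.

**Corollary 7.1.** *The vector $\Gamma_M$ is a non-zero multiple of $\Psi_a$, where the word $a$ consists of $L-nM$ letters $1$ followed by $M$ copies of $(2,3,\dots,n+1)$. Hence the normalized projected Fermi sea is prepared with error $\varepsilon$, up to a global phase, in size $\tilde O(L^3)$ and depth $\tilde O(L^2)$.*

*Proof.* The coefficients of $\Gamma_M$ are products of Vandermonde determinants of distinct numbers, so $\Gamma_M\ne0$.

Let $\alpha$ be the non-decreasing rearrangement of $a$. Let $\lambda$ consist of $L-nM$ zeros followed by $n$ copies of $(0,1,\dots,M-1)$. Expanding the product we find that $\Gamma_M$ is proportional to
$$\sum_p\prod_i\xi_{p_i}^{\lambda_i}\;P_p|\alpha\rangle,$$
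and therefore to $I_\alpha^*\mathcal F\,Z_1^{\lambda_1}\cdots Z_L^{\lambda_L}e_o$. For a rearrangement $a'$ of $\alpha$, the scalar product $\langle\Psi_{a'},\Gamma_M\rangle$ is thus proportional to $\langle\phi_{a'},Z_1^{\lambda_1}\cdots Z_L^{\lambda_L}e_o\rangle$. By (3.3) each $Z_j$ raises the degree by at most one. So the scalar product vanishes unless
$$\sum_{r\in D(a')}(L-r)\le n\binom M2.\tag{7.1}$$

Cut $a'$ after each place $r\in D(a')$, and number the pieces $0,1,2,\dots$ from the left. The left-hand side of (7.1) is the sum, over all letters, of the number of the piece containing the letter. Each piece is non-decreasing and contains each fermionic colour at most once. Hence each fermionic colour contributes at least $\binom M2$.

It follows that (7.1) holds only if each fermionic colour occupies the pieces $0,\dots,M-1$ and all the letters $1$ lie in the piece $0$. This means $a'=a$. ∎

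### 7.2. Gibbs states

**Corollary 7.2.** *For either chain and every real $\beta$, a purification of $e^{-\beta H}/\operatorname{tr}e^{-\beta H}$ is prepared with error $\varepsilon$ by a circuit of size $\tilde O(L^3+LN^2)$. The bound does not depend on $\beta$.*

*Proof.* The energy $E(a)$ is a sum of terms each of which depends on two adjacent letters. The distribution $\pi(a)$ proportional to $e^{-\beta E(a)}$ is therefore a Markov chain, whose transition probabilities are found classically by multiplying $N\times N$ matrices. Prepare $\sum_a\sqrt{\pi(a)}\,|a\rangle$ one letter at a time, with $\tilde O(N^2)$ gates for each letter. Copy the word and apply $U$ to one copy. The result is $\sum_a\sqrt{\pi(a)}\,\Psi_a\otimes|a\rangle$, which is the required purification. ∎

Both signs of $\beta$ are allowed, so the ferromagnetic and the antiferromagnetic chains are both included.
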